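\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BS}[1]{\boldsymbol{#1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathcal{S}_{\BS{L}}}
\newcommand{\Sb}{\mathcal{S}^{(b)}}
\newcommand{\bL}{\beta_{\BS{L}}}

\title{Linearization of the multicolour box-ball system\\ with arbitrary capacities and values of either sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We linearize the box-ball system with $n$ colours and site-dependent box capacities, for all finitely supported states with integer or real entries of either sign. Finitely many passes of a carrier of capacity zero split such a state into a background and an ordinary box-ball state, and this splitting is a bijection. For every carrier capacity, the background moves at speed 1 and the ordinary state follows the usual rule, which rigged configurations linearize. The decomposition of Maeno and Tsujimoto treats one colour, integer entries, a constant box capacity and an infinite carrier.
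\end{abstract}

\section{Introduction}\label{sec1}
The box-ball system (BBS) of Takahashi and Satsuma \cite{TS} is a cellular automaton that arises as an ultradiscrete limit of the Korteweg-de Vries (KdV) equation \cite{TTMS}. It has been extended to several colours of balls, site-dependent box capacities and carriers of finite capacity \cite{TM,TTM}. All these extensions are governed by the combinatorial $R$ of type $A_n^{(1)}$ \cite{FOY,HHIKTT}. As long as every box holds non-negative numbers of balls and vacancies, the Kerov-Kirillov-Reshetikhin (KKR) bijection \cite{KKR} linearizes them \cite{KOSTY,KSY}.

The evolution equations remain meaningful for negative values, and the solitons then travel on a background \cite{Hi,KMT}. For one colour, a constant box capacity $L$ and an infinite carrier, the initial value problem was solved by Darboux transformations, over $\Z$ by Willox et al.\ \cite{WNSRG} and over $\R$ in the form given by Nimmo, Gilson and Willox \cite{NGW}. In the same setting, Maeno and Tsujimoto \cite{MT} found a bijection between integer states and pairs formed by a background and a state of the BBS with capacity one. Kanki \cite{Ka} obtained conserved quantities for one colour with negative values and a finite carrier. Nakata \cite{Na} constructed solutions with backgrounds for the ultradiscrete KP hierarchy and its reductions. We know of no earlier linearization that covers all states with negative values when there are several colours.

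The present paper gives such a linearization (Theorem \ref{th:main}). The number of colours is arbitrary, the entries may be real, the box capacities may depend on the site, and one set of coordinates serves all carrier capacities at once. With two or more colours a soliton can change the shape of the background (Example \ref{ex:coll}), and we use a different method from \cite{MT}. A carrier of capacity zero fixes every ordinary state and shifts every background. We prove that finitely many passes of this carrier separate any state into these two parts (Theorem \ref{th:dec}). The ordinary part is then handled by the known theory \cite{KOSTY,KSY}.

Our notation is as follows.
\begin{itemize}
\item $\A$ is either $\Z$ or $\R$. All contents and finite capacities lie in $\A$. We put $N=n+1$ and $a_+=\max(a,0)$.
\item For $x\in\A^n$, $|x|=x_1+\cdots+x_n$ is the \emph{signed} sum, and $\bar x=(x_n,\ldots,x_1)$. Inequalities between vectors are componentwise.
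\item For a finitely supported sequence $\BS\eta=(\eta_j)_{j\in\Z}$ in $\A^n$, $\eta_{j,i}$ is the $i$-th entry of $\eta_j$, and $|\BS\eta|=\sum_j|\eta_j|$. The shift is $(\Lambda\BS\eta)_j=\eta_{j-1}$.
\end{itemize}

\section{Multicolour BBS for a Sequence of Integer or Real Vectors}\label{sec2}
\subsection{Time evolution}
A box of capacity $L$ with content $x\in\A^n$ has $x_i$ balls of colour $i$ and $x_0=L-|x|$ vacancies. We call it \emph{proper} if $x_0,x_1,\ldots,x_n\ge0$. The same terms apply to a carrier of capacity $K$ with load $u$, where $u_0=K-|u|$. Fix box capacities $\BS L=(L_j)_{j\in\Z}$ with $L_*=\inf_jL_j>0$, and put
\begin{align*}
\SL&=\{\BS\eta\in(\A^n)^{\Z}\mid \eta_j=0\text{ for all but finitely many }j\},\\
\SL^+&=\{\BS\eta\in\SL\mid\text{every box is proper}\}.
\end{align*}
Thus $\SL^+$ consists of the ordinary states.

When the carrier passes a box, the new content $x'$ and the new load $u'$ are given by the map $R_{K,L}:(u,x)\mapsto(x',u')$, where
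\begin{gather}
x_i'=x_i+Q_{i-1}-Q_i,\qquad u_i'=u_i+Q_i-Q_{i-1},\label{eq:R}\\
Q_i=\min_{1\le k\le N}\Bigl(\sum_{m=1}^{k-1}u_{i+m}+\sum_{m=k+1}^{N}x_{i+m}\Bigr),\label{eq:Q}
\end{gather}
and indices are taken modulo $N$. The local energy is $H(u,x)=Q_n$. For proper integer data, this is the combinatorial $R$, and $H$ is its energy function up to a sign and an additive constant \cite{HHIKTT,KSY}. We use three standard properties, omitting capacities that are clear from the context.
\begin{itemize}
\item[(R1)] If $u$ and $x$ are proper, so are $x'$ and $u'$.
\item[(R2)] $R_{L,K}\circ R_{K,L}$ is the identity.
\item[(R3)] (Yang-Baxter equation.) Let $v$ be the load of a second carrier, and let
\[R(u,x)=(x',u'),\qquad R(v,x')=(x'',v'),\qquad R(v,u)=(\hat u,\hat v),\qquad R(v',u')=(\hat u',\hat v').\]
Then $R(\hat v,x)=(\hat x,\hat v')$ and $R(\hat u,\hat x)=(x'',\hat u')$ for some $\hat x$, and
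\[H(u,x)+H(v,u)=H(\hat u,\hat x)+H(v',u').\]
\end{itemize}
Eqs.\ (\ref{eq:R}) and (\ref{eq:Q}) are continuous and commute with multiplication by a positive number. Adding $h$ to all $N$ components of both inputs adds $nh$ to each $Q_i$ and $h$ to each output component. (For $n=1$ this shift is used in \cite{KMT,MT}.) Hence (R1)--(R3) hold for real data, and (R2) and (R3) hold without properness. Also, (R1) implies:
\begin{itemize}
\item[(R4)] If all $2N$ components of $u$ and $x$ are at least $-M$, so are those of $x'$ and $u'$.
\end{itemize}

It is convenient to eliminate the vacancies. For $1\le m\le n$ and $0\le i\le n$, put
\begin{gather*}
g_m(u,x)=(x_1+\cdots+x_m)+(u_m+\cdots+u_n),\qquad G(u,x)=\max_{1\le m\le n}g_m(u,x),\\
P_i=\max(0,\ g_1-K,\ldots,g_i-K,\ g_{i+1}-L,\ldots,g_n-L).
\end{gather*}

\begin{lemma}\label{lem:loc}
Let $\delta\in\A^n$ have the entries $\delta_i=P_i-P_{i-1}$. Then
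\begin{equation}\label{eq:delta}
x'=u+\delta,\qquad u'=x-\delta,\qquad |\delta|=(G-K)_+-(G-L)_+,\qquad H=|x|-(G-K)_+ .
\end{equation}
Moreover:
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\delta\ge0$ if $K\le L$, and $\delta\le0$ if $K\ge L$;
\item $\delta=0$ if $G\le\min(K,L)$, so that box and carrier exchange their contents;
\item $R_{K,L}(\overline{u'},\overline{x'})=(\bar x,\bar u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $k$-th term of Eq.\ (\ref{eq:Q}) omits the index $m\equiv i+k$. For $m=0$ it equals $x_1+\cdots+x_i+u_{i+1}+\cdots+u_n$. The term omitting $m$ exceeds this one by $K-g_m$ if $1\le m\le i$, and by $L-g_m$ if $i<m\le n$. Therefore
\[Q_i=x_1+\cdots+x_i+u_{i+1}+\cdots+u_n-P_i,\]
which gives Eq.\ (\ref{eq:delta}). Passing from $P_{i-1}$ to $P_i$ replaces $g_i-L$ by $g_i-K$, which gives (i). In case (ii), every $P_i$ vanishes. Finally, $g_m(\bar x,\bar u)=g_{N-m}(u,x)$, so the quantity $P_i$ for $R_{L,K}(\bar x,\bar u)$ is the original $P_{n-i}$. Thus $R_{L,K}(\bar x,\bar u)=(\overline{u'},\overline{x'})$, and (R2) gives (iii).
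\end{proof}

For $0\le K<\infty$, the time evolution $T_K$ and the energy $E_K$ are defined by
\begin{equation}\label{eq:T}
u_j=0\quad(j\ll0),\qquad R_{K,L_j}(u_j,\eta_j)=\bigl((T_K\BS\eta)_j,\,u_{j+1}\bigr),\qquad E_K(\BS\eta)=\sum_jH(u_j,\eta_j).
\end{equation}
We define $T_\infty$ by dropping the terms $g_m-K$ from $P_i$. For $n=1$ this gives $x'=\min(L-x,u)$, the equation studied in \cite{NGW,MT}.

\begin{lemma}\label{lem:T}
Each $T_K$ is a bijection of $\SL$ that preserves $\SL^+$ and $|\BS\eta|$. For finite $K$ and $K'$,
\[T_KT_{K'}=T_{K'}T_K,\qquad E_K(T_{K'}\BS\eta)=E_K(\BS\eta).\]
For each $\BS\eta$, we have $T_\infty\BS\eta=T_K\BS\eta$ for all large $K$.
\end{lemma}
\begin{proof}
We first show that the carrier becomes empty. At an empty box, $u'=-\delta$. If $K\ge L$, then $u'\ge0$ and $|u'|\le K-L$, so $u'$ is proper. If $K\le L$, then $u'\le0$ and $G(u',0)\le0$, so the next empty box takes the whole load. In both cases the carrier is proper after two empty boxes. A proper carrier has $G(u,0)=|u|\le K$, so it leaves an empty box with $|u'|=(|u|-L)_+$. Since $L_*>0$, we get $u_j=0$ for $j\gg0$.

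Thus $T_K\BS\eta\in\SL$, and $|\BS\eta|$ is conserved because $x'+u'=x+u$. By Lemma \ref{lem:loc}(iii), the inverse of $T_K$ is obtained by reversing the colours and sending the carrier from right to left. Both maps preserve $\SL^+$ by (R1). The same argument applies to $K=\infty$. In that case only finitely many $g_m$ are non-zero, and any $K\ge0$ above all of them gives the same evolution.

Let $u_j$ be the carrier of $T_K$ on $\BS\eta$, and let $v_j$ be that of $T_{K'}$ on $T_K\BS\eta$. Apply (R3) at every site. Since $R(0,0)=(0,0)$, the sequence $\hat v_j$ is the carrier of $T_{K'}$ on $\BS\eta$, and $\hat u_j$ is that of $T_K$ on $T_{K'}\BS\eta$. This proves commutativity. In the sum of the energy identities, the terms $H(v_j,u_j)$ telescope, which proves the conservation of $E_K$. (This is the argument of \cite{FOY,HHIKTT}.)
\end{proof}

\begin{example}\label{ex:coll}
Let $n=2$ and $L_j=1$, and let $\BS\eta$ have the single non-zero entry $\eta_1=(2,-1)$. Dots denote empty boxes.
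\[
\setlength{\arraycolsep}{3pt}
\begin{array}{r|ccccccccccc}
j&-3&-2&-1&0&1&2&3&4&5&6&7\\\hline
T_\infty^{-2}\BS\eta&(1,0)&(1,0)&(0,-1)&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
T_\infty^{-1}\BS\eta&\cdot&\cdot&(1,0)&(1,-1)&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\BS\eta&\cdot&\cdot&\cdot&\cdot&(2,-1)&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
T_\infty\BS\eta&\cdot&\cdot&\cdot&\cdot&(-1,0)&(2,-1)&(1,0)&\cdot&\cdot&\cdot&\cdot\\
T_\infty^{2}\BS\eta&\cdot&\cdot&\cdot&\cdot&\cdot&(-1,0)&(1,-1)&(1,0)&(1,0)&\cdot&\cdot\\
T_\infty^{3}\BS\eta&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&(-1,0)&(1,-1)&\cdot&(1,0)&(1,0)
\end{array}
\]
A soliton of size 2 overtakes the pattern $(0,-1)$ and leaves behind the different pattern $(-1,0),(1,-1)$. On its own, each pattern moves at speed 1.
\end{example}

\subsection{Decomposition}
The set of \emph{backgrounds} is
\begin{equation}\label{eq:bg}
\Sb=\{\BS c\in\SL\mid G(c_{j-1},c_j)\le0\text{ for all }j\}.
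\end{equation}
It does not depend on $\BS L$. For $n=1$ the condition is $c_{j-1}+c_j\le0$, as in \cite{NGW}.

\begin{lemma}\label{lem:sep}
Let $\BS c\in\Sb$, $\BS d\in\SL^+$ and $0\le K<\infty$. For all large $t$,
\[T_K(\BS d+\Lambda^t\BS c)=T_K\BS d+\Lambda^{t+1}\BS c,\qquad E_K(\BS d+\Lambda^t\BS c)=E_K(\BS d)+|\BS c|.\]
Moreover, $T_0\BS d=\BS d$ and $E_0(\BS d)=0$. For $K=0$ it suffices that the support of $\Lambda^t\BS c$ lies to the right of that of $\BS d$.
\end{lemma}
\begin{proof}
For large $t$ the carrier is empty when it reaches $\Lambda^t\BS c$. From there on, Lemma \ref{lem:loc}(ii) applies at each site by induction, and $H=|x|$ at each site. The only proper load of capacity zero is $0$. By (R1), an empty carrier of capacity zero therefore stays empty at a proper box and leaves it unchanged. At such a box $G=|x|$, so $H=0$.
\end{proof}

The decomposition map $\bL:\SL\to\Sb\times\SL^+$, $\BS\eta\mapsto(\BS c,\BS d)$, is given by the following procedure.
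\begin{enumerate}
\item Number the sites so that $\eta_j=0$ unless $1\le j<W$.
\item For $t=0,1,2,\ldots$, compute $\BS y^t=T_0^t\BS\eta$. Define the \emph{window} $\BS w^t$ by $w_k^t=y^t_{t+k}$ for $1\le k\le W$, and $w_k^t=0$ otherwise.
\item Stop at the first $t$ for which $\BS w^t\in\Sb$.
\item The background is $\BS c=\BS w^t$. The soliton sequence $\BS d$ has $d_j=y_j^t$ for $j\le t$ and $d_j=0$ for $j>t$.
\end{enumerate}

\begin{example}\label{ex:dec}
For $\BS\eta$ in Example \ref{ex:coll}, the entries from site 1 onward are
\[\BS y^0=(2,-1),\qquad \BS y^1=(1,0),(1,-1),\qquad \BS y^2=(1,0),(1,0),(0,-1).\]
The procedure stops at $t=2$, with $d_1=d_2=(1,0)$ and $c_1=(0,-1)$.

For the example of \cite{MT} with $n=1$, $L_j=2$ and $(\eta_2,\ldots,\eta_7)=(3,1,-1,2,1,1)$, we find
\[(y_2^5,\ldots,y_{13}^5)=(2,2,1,0,0,2,1,0,0,1,-1,-1).\]
Further passes only shift the last two entries. So the first ten entries form $\BS d$, and $c_7=c_8=-1$.
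\end{example}

Let $M\ge0$ be the least number such that $\eta_{j,i}\ge-M$ for all $j$ and all $0\le i\le n$.

\begin{theorem}\label{th:dec}
The procedure stops for every $\BS\eta\in\SL$. If $\A=\Z$, it stops at some $t\le\sum_{k=1}^Wk(|\eta_k|+nM)$. Its output is the unique pair $(\BS c,\BS d)\in\Sb\times\SL^+$ such that
\begin{equation}\label{eq:asym}
T_0^t\BS\eta=\BS d+\Lambda^t\BS c\qquad\text{for all large }t.
\end{equation}
For every $0\le K\le\infty$,
\begin{equation}\label{eq:conj}
\bL(T_K\BS\eta)=(\Lambda\BS c,\ T_K\BS d).
\end{equation}
\end{theorem}

We prove this through two lemmas. In the pass from $\BS y^t$ to $\BS y^{t+1}$, let $G_k^t$ and $\delta_k^t$ be the values of $G$ and $\delta$ at site $t+k$. Since $K=0$, Lemma \ref{lem:loc} gives
\begin{equation}\label{eq:flux}
\delta_k^t\ge0,\qquad|\delta_k^t|=\min\bigl((G_k^t)_+,\,L_{t+k}\bigr).
\end{equation}
Put
\[f_t=\sum_{k=1}^W|\delta_k^t|,\qquad V_t=\sum_{k=1}^Wk\,(|w_k^t|+nM).\]

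\begin{lemma}\label{lem:win}
For all $t\ge0$ the following hold.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $y_j^t=0$ unless $1\le j\le t+W$, and $w_W^t\le0$.
\item For $1\le j\le t$, the box $y_j^t$ is proper and equals $d_j:=\delta_1^{j-1}$.
\item $V_t\ge0$ and $V_t-V_{t+1}=f_t$. In particular, $\sum_{j\ge1}|d_j|\le\sum_{t\ge0}f_t\le V_0$.
\item $f_t=0$ if and only if $\BS w^t\in\Sb$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statements (i) and (ii) hold for $t=0$. Assume them for $t$. The carrier passes the proper boxes $j\le t$ without changing them, and it reaches site $t+1$ empty. There it leaves $\delta_1^t$, which is proper by Eq.\ (\ref{eq:flux}). It departs from site $t+k$ with the load $w_k^t-\delta_k^t$. For $k=W$ this load is $\le0$, so the empty box at $t+W+1$ takes all of it, and $\delta_{W+1}^t=0$. This proves (i) and (ii) for $t+1$, and it shows that
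\[w_k^{t+1}=w_k^t-\delta_k^t+\delta_{k+1}^t\qquad(1\le k\le W).\]
Summation by parts gives $V_t-V_{t+1}=f_t$. By (R4), all entries of $\BS y^t$ are at least $-M$, so $V_t\ge0$.

If $f_t=0$, the carrier reaches site $t+k$ with the load $w_{k-1}^t$. Eq.\ (\ref{eq:flux}) then gives $G(w_{k-1}^t,w_k^t)\le0$ for $1\le k\le W$, and (i) gives $G(w_W^t,0)\le0$. Hence $\BS w^t\in\Sb$. The converse follows from Lemma \ref{lem:loc}(ii).
\end{proof}

For integer states, part (iii) already forces the procedure to stop. For real states, we must rule out an infinite train of ever smaller solitons. We do this by comparing $E_K$ with $E_0$ for small $K$.

\begin{lemma}\label{lem:fin}
Only finitely many of the vectors $d_j$ in Lemma \ref{lem:win} are non-zero.
\end{lemma}
\begin{proof}
Let $0\le K\le L_*$, and send a carrier of capacity $K$, with loads $u_j$, through $\BS y^t$. By Lemma \ref{lem:loc}(i) we have $u_{t+W+1}\le w_W^t\le0$, so $H$ vanishes at all sites $j>t+W$. Let $\Phi_t(K,u)$ be the sum of $H$ over the sites $t+1,\ldots,t+W$ when the carrier enters them with the load $u$. Then
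\[E_K(\BS y^t)=A_t(K)+\Phi_t(K,u_{t+1}),\qquad A_t(K)=\sum_{j=1}^tH(u_j,d_j),\qquad E_0(\BS y^t)=\Phi_t(0,0).\]
By Lemma \ref{lem:loc}, $u'$ and $H$ at one site are Lipschitz functions of $(K,u)$, with a constant depending only on $n$. So $\Phi_t$ has a Lipschitz constant $C$ in the maximum norm that depends only on $n$ and $W$. The load $u_{t+1}$ is proper, so its entries lie in $[0,K]$. Therefore
\[-CK\le E_K(\BS y^t)-E_0(\BS y^t)-A_t(K)\le CK.\]
The difference $E_K(\BS y^t)-E_0(\BS y^t)$ does not depend on $t$ by Lemma \ref{lem:T}, and $A_0(K)=0$. Hence
\begin{equation}\label{eq:A}
A_t(K)\le2CK\qquad\text{for all }t.
\end{equation}

Write $Q_i(j)$ for the value of $Q_i$ at a site $1\le j\le t$. It is non-negative because $u_j$ and $d_j$ are proper. Summing Eq.\ (\ref{eq:R}) gives
\[\sum_{j=1}^t\bigl(Q_n(j)-Q_i(j)\bigr)=u_{t+1,i+1}+\cdots+u_{t+1,n}\ge0\qquad(0\le i\le n).\]
With Eq.\ (\ref{eq:A}), this yields
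\begin{equation}\label{eq:sumQ}
\sum_{j=1}^t\sum_{i=0}^nQ_i(j)\le NA_t(K)\le2NCK.
\end{equation}
Suppose that $K\le|d_j|\le L_j-K$. In Eq.\ (\ref{eq:Q}), every term with $k\ge2$ contains $u_{j,i+1}$. The term with $k=1$ contains either all the vacancies or all the balls of the box, so it is at least $K\ge u_{j,i+1}$. Thus $Q_i(j)\ge u_{j,i+1}$ for every $i$ modulo $N$, and $\sum_iQ_i(j)\ge K$.

For $K>0$, Eq.\ (\ref{eq:sumQ}) shows that at most $2NC$ sites satisfy $K\le|d_j|\le L_j-K$. Letting $K\to0$, we see that at most $2NC$ sites satisfy $0<|d_j|<L_j$. Only finitely many satisfy $|d_j|=L_j$, because $\sum_j|d_j|\le V_0$ and $L_*>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dec}]
If $\A=\Z$, each $f_t$ is a non-negative integer. By Lemma \ref{lem:win}(iii), $f_t=0$ for some $t\le V_0$, which is the stated bound.

For $\A=\R$, put $m_t=\sum_{k=1}^W(G_k^t)_+$. Eq.\ (\ref{eq:delta}) and Lemma \ref{lem:T} give
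\[E_0(\BS\eta)=E_0(\BS y^t)=|\BS w^t|-m_t=|\BS\eta|-\sum_{j=1}^t|d_j|-m_t.\]
By Lemma \ref{lem:fin}, $m_t$ is eventually a constant $m\ge0$. Eq.\ (\ref{eq:flux}) gives $f_t\ge\min(m_t,L_*)$, and $\sum_tf_t<\infty$. Hence $m=0$, and $f_t=0$ for large $t$.

In both cases the procedure stops by Lemma \ref{lem:win}(iv). At the stopping time, $\BS y^t=\BS d+\Lambda^t\BS c$, with $\Lambda^t\BS c$ to the right of $\BS d$. Lemma \ref{lem:sep} then gives Eq.\ (\ref{eq:asym}). The pair is unique because $\BS d$ is the sitewise limit of $T_0^t\BS\eta$. In particular, it does not depend on the choices made in step 1.

For finite $K$ and large $t$, Lemmas \ref{lem:T} and \ref{lem:sep} give
\[T_0^tT_K\BS\eta=T_K(\BS d+\Lambda^t\BS c)=T_K\BS d+\Lambda^t(\Lambda\BS c).\]
Uniqueness now implies Eq.\ (\ref{eq:conj}). For $K=\infty$, take a finite $K$ that acts as $T_\infty$ on both $\BS\eta$ and $\BS d$.
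\end{proof}

\subsection{Linear coordinates for the two sequences}
For $\BS c\in\Sb$, define $\gamma=(\gamma_k)_{k\in\Z}$ by
\[\gamma_{nj+m}=-g_m(c_{j-1},c_j)\qquad(1\le m\le n).\]
Let $\Gamma$ be the set of finitely supported non-negative sequences in $\A$ whose sums over the $N$ residue classes modulo $N$ are all equal.

\begin{lemma}\label{lem:gamma}
The map $\BS c\mapsto\gamma$ is a bijection $\Sb\to\Gamma$. It takes $\Lambda\BS c$ to $(\gamma_{k-n})_{k\in\Z}$.
\end{lemma}
\begin{proof}
By the definition of $g_m$,
\[\sum_k\gamma_kz^k=-(1+z+\cdots+z^n)\sum_{j\in\Z}\sum_{i=1}^nc_{j,i}z^{nj+i}.\]
Reduction modulo $z^N-1$ shows that a Laurent polynomial over $\A$ is divisible by $1+z+\cdots+z^n$ exactly when its $N$ residue sums agree. The condition in Eq.\ (\ref{eq:bg}) is $\gamma\ge0$, and $\Lambda$ multiplies both sides by $z^n$.
\end{proof}

For $\BS d$ we use rigged configurations, in the notation of \cite{KSY}. A \emph{row} is a pair $(l,r)\in\A^2$ with length $l>0$ and rigging $r$. For finite multisets $\nu,\nu'$ of rows, let $|\nu|$ be the total length, and put
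\[\min(l,\nu)=\sum_{(l',r')\in\nu}\min(l,l'),\qquad\min(\nu,\nu')=\sum_{(l,r)\in\nu}\min(l,\nu').\]
A \emph{rigged configuration} is a tuple $\mu=(\mu^{(1)},\ldots,\mu^{(n)})$ of such multisets, with $\mu^{(N)}=\emptyset$, in which every row $(l,r)$ of $\mu^{(a)}$ with $a\ge2$ satisfies
\[0\le r\le p^{(a)}(l):=\min(l,\mu^{(a-1)})-2\min(l,\mu^{(a)})+\min(l,\mu^{(a+1)}).\]
The riggings of $\mu^{(1)}$ are unrestricted. Let $\mathcal R$ be the set of pairs $(\mu,Y)$, where $Y$ is a Gelfand-Tsetlin pattern over $\A$ with top row $(|\mu^{(a)}|-|\mu^{(a+1)}|)_{a=1}^n$. For $\A=\Z$, $Y$ is a semistandard tableau of this shape in the letters $1,\ldots,n$.

Define $s_j(l)$ by $s_0(l)=0$ and $s_j(l)-s_{j-1}(l)=\min(L_j,l)$. For $1\le i\le N$, put
\[
\tau_{j,i}=\max_{\nu\subseteq\mu}\Bigl\{\sum_{(l,r)\in\nu^{(1)}}s_j(l)+\sum_{a=1}^n\Bigl(\min(\nu^{(a)},\nu^{(a+1)})-\min(\nu^{(a)},\nu^{(a)})-\sum_{(l,r)\in\nu^{(a)}}r\Bigr)-|\nu^{(i)}|\Bigr\},
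\]
where each $\nu^{(a)}$ ranges over the submultisets of $\mu^{(a)}$, and set
\begin{equation}\label{eq:tau}
d^\circ_{j,i}=\tau_{j,i+1}-\tau_{j,i}-\tau_{j-1,i+1}+\tau_{j-1,i}\qquad(1\le i\le n).
\end{equation}
For $\A=\Z$, the next theorem restates known results on the whole line. Its extension to $\R$ is formal.

\begin{theorem}\label{th:kkr}
There is a bijection $\phi_{\BS L}:\SL^+\to\mathcal R$, $\BS d\mapsto(\mu,Y)$, under which $T_K$ replaces each row $(l,r)$ of $\mu^{(1)}$ by $(l,r+\min(K,l))$ and fixes all other data. Moreover, $|\BS d|=|\mu^{(1)}|$ and $E_K(\BS d)=\min(K,\mu^{(1)})$ for finite $K$.
\end{theorem}
\begin{proof}
The claims about $T_0$ and $E_0$ follow from Lemma \ref{lem:sep}, and $T_\infty$ reduces to large $K$. So let $0<K<\infty$.

\emph{Step 1: integer data on an interval $j_-<j\le j_+$.} A proper filling of the interval is \emph{highest} if
\begin{equation}\label{eq:high}
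\sum_{j_-<k\le j}d_{k,a}\le\sum_{j_-<k<j}d_{k,a-1}
\end{equation}
for all $j$ and $1\le a\le n$. We call it \emph{colour-highest} if this holds for $2\le a\le n$. We say that $\mu$ \emph{fits} the interval if every row of $\mu^{(1)}$ satisfies
\[s_{j_-}(l)\le r\le s_{j_+}(l)-2\min(l,\mu^{(1)})+\min(l,\mu^{(2)}).\]
Subtracting $s_{j_-}(l)$ from these riggings gives exactly the usual rigged configurations, whose $\mu^{(0)}$ is the list of capacities. The following facts are known.
\begin{itemize}
\item[(K1)] Eq.\ (\ref{eq:tau}) is a bijection from the $\mu$ that fit to the highest fillings. The filling has $|\mu^{(a)}|$ balls of colours $\ge a$ (\cite{KKR} and \cite[Theorem 2.1]{KSY}).
\item[(K2)] If the carrier leaves the interval empty, $T_K$ adds $\min(K,l)$ to the riggings of $\mu^{(1)}$ and fixes the rest of $\mu$ \cite[Proposition 2.6]{KOSTY}. The energy of the filling is $\min(K,\mu^{(1)})$ \cite[Section 4]{Sa}.
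\item[(K3)] Apply the Robinson-Schensted-Knuth correspondence to the balls of a proper filling $\BS d$, reading the boxes from right to left. Let $Y$ be the insertion tableau, and let $\BS d^\circ$ be the colour-highest filling with the same recording tableau. Then $\BS d\mapsto(\BS d^\circ,Y)$ is a bijection onto the pairs in which the shape of $Y$ is the colour content of $\BS d^\circ$. It is unaffected by adding empty boxes. It describes the decomposition into connected $\mathfrak{gl}_n$ crystals \cite{BS}.
\end{itemize}
The affine combinatorial $R$ commutes with the $\mathfrak{gl}_n$ crystal operators, and the empty carrier is a trivial $\mathfrak{gl}_n$ crystal. Hence, if the carrier leaves the interval empty,
\begin{equation}\label{eq:col}
(T_K\BS d)^\circ=T_K\BS d^\circ,\qquad Y(T_K\BS d)=Y(\BS d),\qquad E_K(\BS d)=E_K(\BS d^\circ).
\end{equation}

\emph{Step 2: real data on an interval.} Call a set \emph{conic} if it is a finite union of solution sets of finite systems of strict or weak homogeneous linear inequalities with integer coefficients. Conic sets are closed under Boolean operations. By Fourier-Motzkin elimination, they are closed under projections, and every non-empty conic set contains an integer point.

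Fix the number $B$ of boxes and the number of rows of each $\mu^{(a)}$. Treat the capacities, contents, lengths, riggings and entries of $Y$ as real variables. The conditions and formulas above then define conic sets. This includes (K3), because Greene's theorem \cite{Gr} expresses the patterns of both tableaux through maxima of sums of the $d_{j,i}$. We use these expressions as the definition for real data.

Apart from surjectivity in (K1), the counterexamples to each assertion in (K1)--(K3) and Eq.\ (\ref{eq:col}) thus form a conic set. This set has no integer point, so it is empty.

For surjectivity we need a bound on the number $b_a$ of rows of $\mu^{(a)}$. In a usual rigged configuration, $p^{(a)}$ is defined for $1\le a\le n$. It is non-negative at $0$ and at the lengths of $\mu^{(a)}$, concave between these points, and non-decreasing after the last one. So $p^{(a)}\ge0$ everywhere. Its slope at $0$ gives $b_{a-1}-2b_a+b_{a+1}\ge0$, with $b_0=B$ and $b_N=0$. Hence $b_a\le B$. The highest real fillings not produced by any $\mu$ with all $b_a\le B$ therefore form a conic set with no integer point, and this set is empty too.

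\emph{Step 3: the whole line.} Since $s_j(l)\to\pm\infty$ as $j\to\pm\infty$, each $\mu$ fits all large intervals. Eq.\ (\ref{eq:tau}) does not involve the interval, and it places $|\mu^{(1)}|$ balls in each interval that $\mu$ fits. So it defines a colour-highest state $\BS d^\circ\in\SL^+$. Conversely, a colour-highest state is highest on all large intervals, because enough empty boxes on the left ensure Eq.\ (\ref{eq:high}) for $a=1$. Thus $\mu\mapsto\BS d^\circ$ is a bijection onto the colour-highest states. Combining it with (K3) defines $\phi_{\BS L}$. The remaining claims follow from (K1), (K2) and Eq.\ (\ref{eq:col}) on a large interval.
\end{proof}

\section{Reconstruction of the State $\BS\eta$ and Bijectivity of $\bL$}\label{sec3}
We define a map $\alpha_{\BS L}:\Sb\times\SL^+\to\SL$ as follows.
\begin{enumerate}
\item Given $(\BS c,\BS d)$, choose $t\ge0$ so that the support of $\Lambda^t\BS c$ lies to the right of that of $\BS d$.
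\item Put $\alpha_{\BS L}(\BS c,\BS d)=T_0^{-t}(\BS d+\Lambda^t\BS c)$. Each factor $T_0^{-1}$ is one pass from right to left with the colours reversed.
\end{enumerate}
By Lemma \ref{lem:sep}, replacing $t$ by $t+1$ does not change the result. So the map is well defined.

\begin{example}
The state $\BS\eta$ of Example \ref{ex:coll} has $\gamma_4=\gamma_5=\gamma_6=1$ and no other non-zero $\gamma_k$. Its rigged configuration is $\mu^{(1)}=\{(2,-2)\}$, $\mu^{(2)}=\emptyset$, and $Y$ is the one-row tableau $11$. After one step of $T_\infty$ the rigging is $0$, so that $d_3=d_4=(1,0)$, and the background is $c_2=(0,-1)$. Take $t=3$. The backward passes give
\[\underbrace{(1,0),(1,0),(0,-1)}_{j=3,4,5}\ \mapsto\ \underbrace{(1,0),(1,-1)}_{j=3,4}\ \mapsto\ \underbrace{(2,-1)}_{j=3}\ \mapsto\ \underbrace{(-1,0),(2,-1),(1,0)}_{j=1,2,3}.\]
This is the row $T_\infty\BS\eta$ of Example \ref{ex:coll}.
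\end{example}

\begin{theorem}[Injectivity of $\bL$]\label{th:inj}
The composition $\alpha_{\BS L}\circ\bL$ is the identity on $\SL$.
\end{theorem}
\begin{proof}
Apply $T_0^{-t}$ to Eq.\ (\ref{eq:asym}) for a large $t$.
\end{proof}

\begin{theorem}[Surjectivity of $\bL$]\label{th:sur}
The composition $\bL\circ\alpha_{\BS L}$ is the identity on $\Sb\times\SL^+$.
\end{theorem}
\begin{proof}
The state $\BS\eta=\alpha_{\BS L}(\BS c,\BS d)$ satisfies $T_0^t\BS\eta=\BS d+\Lambda^t\BS c$ for every $t$ allowed in step 1. The uniqueness in Theorem \ref{th:dec} gives $\bL(\BS\eta)=(\BS c,\BS d)$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $n\ge1$, $\A\in\{\Z,\R\}$ and $\inf_jL_j>0$. The maps $\BS\eta\mapsto(\BS c,\BS d)\mapsto(\gamma,\mu,Y)$ are bijections
\[\SL\ \longrightarrow\ \Sb\times\SL^+\ \longrightarrow\ \Gamma\times\mathcal R.\]
For any $K_1,\ldots,K_t\in\A_{\ge0}\cup\{\infty\}$, the evolution $T_{K_t}\cdots T_{K_1}$ acts in these coordinates by
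\[(\gamma_k)_{k}\mapsto(\gamma_{k-nt})_k,\qquad(l,r)\mapsto\Bigl(l,\ r+\sum_{s=1}^t\min(K_s,l)\Bigr)\quad\text{for }(l,r)\in\mu^{(1)},\]
and it fixes $\mu^{(2)},\ldots,\mu^{(n)}$ and $Y$. The soliton sizes $l$ are determined directly from $\BS\eta$ by
\begin{equation}\label{eq:sizes}
\sum_j\bigl(G(u_j,\eta_j)-K\bigr)_+=\sum_{(l,r)\in\mu^{(1)}}(l-K)_+\qquad(0\le K<\infty),
\end{equation}
where $u_j$ is the carrier in Eq.\ (\ref{eq:T}).
\end{theorem}
\begin{proof}
Bijectivity follows from Theorems \ref{th:inj}, \ref{th:sur} and \ref{th:kkr} and Lemma \ref{lem:gamma}. The formula for the evolution follows from Eq.\ (\ref{eq:conj}), Lemma \ref{lem:gamma} and Theorem \ref{th:kkr}.

By Eq.\ (\ref{eq:delta}), the left side of Eq.\ (\ref{eq:sizes}) is $|\BS\eta|-E_K(\BS\eta)$. This quantity is invariant under $T_0$. By Eq.\ (\ref{eq:asym}) and Lemma \ref{lem:sep}, it equals $|\BS d|-E_K(\BS d)=|\mu^{(1)}|-\min(K,\mu^{(1)})$, which is the right side.
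\end{proof}

The set $\mathcal R$ does not depend on $\BS L$. Let $\BS 1$ be the constant capacity sequence $1$. For $\A=\Z$, the state $\phi_{\BS 1}^{-1}\phi_{\BS L}(\BS d)$ is a word in the letters $0,1,\ldots,n$. So every integer state corresponds bijectively to a background that moves at speed 1 and a state of the $n$-colour BBS with box capacity one, and this holds for all $K$ simultaneously.

To compare with \cite{MT}, let $L_j=L$ be constant. For $K=L$, Lemma \ref{lem:loc}(i) gives $u_j=\eta_{j-1}$. By Eq.\ (\ref{eq:sizes}), the condition $G(\eta_{j-1},\eta_j)\le L$ for all $j$ then holds exactly when every soliton has size at most $L$. For $n=1$ this is the condition that defines the backgrounds of \cite{MT}. In that case the rows of $\mu^{(1)}$ are independent of each other. Grouping the rows of length at most $L$ with $\gamma$, and turning the others into a binary sequence, gives a product of the form found in \cite{MT}, here on the whole line. Theorem \ref{th:main} also resolves these short solitons, as is needed for carriers with $K<L$.

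\section{Conclusion}
A carrier of capacity zero separates every finitely supported state of the $n$-colour BBS into a background and an ordinary state in finitely many passes. Together with rigged configurations, this linearizes all the evolutions $T_K$ for integer or real entries of either sign and for arbitrary box capacities bounded away from zero. We have an explicit bound on the number of passes only for integer states. States of infinite support and other affine types are not treated here.

\end{document}
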